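# Error-transparent dispersive measurement of spin noise in a Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that polarization rotation of a single-color probe can measure the spin of a rubidium condensate with an error far below its shot noise. Faraday measurements of real spin are limited by the tensor atom–light coupling and by Raman spin flips. At optical depth $d$ and fixed detection efficiency $\eta<1$, the flips leave an error variance of order $d^{-1/2}$. Here, a superposition of the two stretched states removes the tensor back-action without a compensation beam. A suitable detuning, combined with microwave pulses, makes the signal insensitive to one spin flip. The readout error and the spin squeezing parameter then scale as $(\eta d)^{-2/3}$. We prove that, for this state and this type of pulse, no probe spectrum, timing or linear filter improves the readout exponent.

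---

Dispersive probes give repeated, in situ access to the spin of a quantum gas, which is valuable for magnetometry and for the study of spinor Bose–Einstein condensates (BECs). Shibata *et al.* brought this technique to the spin shot noise level in a $^{87}$Rb BEC [1]. They cancelled the tensor light shift with two power-stabilized colors and observed a rotation variance linear in the atom number. Their reported slope and photon number imply a spin variance of about 0.4 times the photon shot noise at the largest atom number. The next step is to determine the spin in a single run to well within its shot noise.

A stronger probe lowers the photon noise but flips more spins. For a quantum nondemolition Faraday measurement, this compromise gives an error variance of order $d^{-1/2}$ in units of the shot noise [2,3]. Norris *et al.* increased the coupling by preparing each atom in a superposition of stretched states [4]. A recent scheme of Hu *et al.* based on such states raises the effective optical depth by up to $2F$, but retains the exponent $1/2$ [5].

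Larger exponents are known under other conditions. Multipass and quantum-erasure schemes reach $d^{-2/3}$ [6,7] or $d^{-1}$ [8] with lossless optics. Detection of a two-mode-squeezing interaction gives $d^{-1}$ in a single-mode model, but reverts to $d^{-1/2}$ at any fixed loss [9]. A pseudospin probed on a cycling transition reaches $d^{-1}$ at any efficiency [10,11], and we do not improve on that scaling. It does not carry over to a Faraday probe of a low-field alkali spin, because one circular component always drives an open transition.

We present a single-pass Faraday measurement of real spin with exponent $2/3$ at any detection efficiency. To our knowledge, no earlier Faraday scheme exceeds $1/2$ at fixed loss. The idea is to let the atoms flip, while arranging that a flipped atom rotates the polarization exactly as it did before. The design draws on the stretched-state preparation of Refs. [4,5], the protection of the sign of $m$ in spin-cat codes [12], and error-transparent evolution [13]. Probing between the hyperfine lines with interleaved microwave pulses was used in Ref. [14] for a different purpose. All results below are analytical.

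We consider $N$ atoms of $^{87}$Rb in a column of cross section $\mathcal A$, with $d=N\sigma_0/\mathcal A$ and $\sigma_0=3\lambda^2/2\pi$. The probe propagates along $x$ and is polarized along $z$. Unlike in Ref. [1], the bias field also points along $x$, and $m$ denotes the spin projection on this axis. Each atom starts in

$$
|\psi\rangle=\frac{|F=2,m=2\rangle+|F=2,m=-2\rangle}{\sqrt2}, \tag{1}
$$

the biaxial nematic state of a spin-2 BEC. The shot noise of its magnetization is $\mathrm{Var}(F_x)=4N$. Single-atom control can map the transverse spin fluctuation of a polarized gas onto this observable and back [4,5].

Our model makes the following assumptions.

1. $N\to\infty$ at fixed $d$, and absorption and diffraction of the probe are negligible.
2. Atoms scatter independently out of the forward mode and remain in the column.
3. The Larmor frequency greatly exceeds the tensor light shift, the scattering rate and the inverse pulse duration, so the secular approximation holds.
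4. State preparation and microwave pulses are ideal.
5. The excited-state hyperfine splitting is neglected in spontaneous scattering. We estimate its effect at the end.

The first source of probe-induced noise is the tensor coupling. Magic-angle probing [15], alternating polarization [16] and two-color probing [1,17,18] suppress its mean effect. However, it also couples the spin to the vacuum fluctuations of the light [9,19], and those of different colors do not cancel.

To see the consequence, consider the geometry of Ref. [1], where the atoms are stretched along the probe polarization. Let color $j$ carry a fraction $f_j$ of the photons, with detunings $\Delta_{1j}$ and $\Delta_{2j}$ from the $F'=1$ and $F'=2$ levels of the D1 line. The Clebsch–Gordan coefficients give amplitudes $v_j-u_j$ and $v_j+u_j$ for creating and removing a spin excitation, where

$$
v_j=\frac14\left(\frac3{\Delta_{1j}}+\frac1{\Delta_{2j}}\right),\qquad
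u_j=\frac34\left(\frac1{\Delta_{1j}}-\frac1{\Delta_{2j}}\right).
$$

Write $\langle\cdot\rangle_f$ for the average with weights $f_j$. Cancellation of the tensor light shift means $\langle u\rangle_f=0$. For this comparison we assume short stroboscopic pulses and neglect spontaneous scattering and static birefringence.

Let $r\in[0,1]$ be the fraction of atoms traversed. In suitable time units, the local $F_x$ fluctuation $q$ and the rotation quadratures $y_j$ obey the linearized equations [19]

$$
\partial_r y_j=\sqrt{f_j}\,v_jq,\qquad \partial_tq=-\sum_j\sqrt{f_j}\,u_jy_j ,
$$

with unit white noise as initial and input data. A camera that does not resolve the colors records $\sum_j\sqrt{f_j}\,y_j(1,t)$. Since $\langle u\rangle_f=0$, its photon noise is independent of the input noise that drives $q$. The conditional covariance $C$ of $q$ therefore satisfies the Kalman–Bucy equation

$$
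\dot C=-\langle uv\rangle_f(KC+CK^{T})+\langle u^2\rangle_f\Pi-\eta\langle v\rangle_f^2\,C\Pi C,\qquad C(0)=1 .
$$

Here $K$ integrates from $0$ to $r$, and $\Pi=K+K^T$ is the positive operator with constant kernel 1. For $D=C-1$ this becomes

$$
\dot D=GD+DG^T+\left(\langle u^2\rangle_f-\langle uv\rangle_f-\eta\langle v\rangle_f^2\right)\Pi, \tag{2}
$$

with $G=-\langle uv\rangle_fK-\eta\langle v\rangle_f^2(1+D/2)\Pi$. If the bracket in Eq. (2) is nonnegative, variation of constants gives $D\ge0$ at all times.

Reference [1] used $\Delta_1/2\pi=-840$ and $+500$ MHz. With an excited-state splitting of 814.5 MHz [20], the shift vanishes at a power ratio of 8.84, close to the experimental 8.57. With detunings in GHz, we obtain

$$
\langle u^2\rangle_f=1.71,\quad\langle uv\rangle_f=0.69,\quad\langle v\rangle_f^2=0.75,\quad\langle v^2\rangle_f=1.03 .
$$

The bracket is positive even at $\eta=1$. The conjugate spin component is uncorrelated with $q$ and obeys the same equation with $u\leftrightarrow v$ and no measurement term, so its bracket is also positive. In this model, the two-color probe squeezes no spin mode at any probe strength. Neglecting birefringence requires $d\ll500$ at these detunings, so for the densest condensates this conclusion is only indicative.

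The state (1) avoids the tensor back-action with any single color. A forward-scattered photon changes its helicity by $0$ or $\pm2$. Every atomic operator $J$ coupled to the forward field is thus a sum of terms $|F,m\rangle\langle F',m'|$ with $m-m'=0,\pm2$. In the secular approximation, the light shift is diagonal in this basis and spontaneous scattering creates no new coherences. The mean single-atom state therefore contains only populations, which are even in $m$, and the coherence between $m=2$ and $m=-2$.

For $N\to\infty$ we linearize about this state. Field fluctuations drive a population $n_{Fm}$ in proportion to $\langle[n_{Fm},J]\rangle$. The diagonal terms of $J$ commute with $n_{Fm}$. The commutator with an off-diagonal term is a multiple of that term, whose mean is zero. Hence the populations feel no collective back-action at any point in the column.

The mean polarizability is isotropic in the $yz$ plane, so there is no birefringence. The off-diagonal terms radiate only into sidebands that average out of the signal. What remains is a rotation set by the populations. This argument holds for any excited-state hyperfine splitting and requires no power balance.

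The second source of noise is spontaneous Raman scattering. Let $\Delta$ be the detuning from the $F=2$ transitions of either D line, $\Gamma$ the linewidth and $\omega_h=2\pi\times6.835$ GHz the ground-state splitting. For $N_p$ incident photons, define

$$
\tau=\frac{\sigma_0N_p\Gamma^2}{36\mathcal A\Delta^2},\qquad
\theta_1=\frac{\sigma_0\Gamma}{12\mathcal A\Delta},\qquad
\beta=\frac{\Delta}{\omega_h-\Delta}.
$$

From now on, time $t\in[0,\tau]$ is measured by the accumulated value of $\tau$.

The scattering amplitude is proportional to $c\,\mathbf e^*\!\cdot\mathbf e_z\mp i(\mathbf e^*\times\mathbf e_z)\cdot\boldsymbol\sigma$, divided by the detuning of the initial level [21]. Here $\mathbf e$ is the emitted polarization, $\boldsymbol\sigma$ is the electron Pauli vector, and $c=1$ (D1) or $2$ (D2). Besides a scalar term, there are thus two jump operators, $\sigma_x$ and $\sigma_y$. Each acts at rate $1$ in $F=2$ and at rate $\beta^2$ in $F=1$.

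Only $\sigma_y$ changes $m$, and we call such an event a flip. It raises or lowers $m$ with probabilities $(1\mp\langle\sigma_x\rangle)/2$, where $\langle\sigma_x\rangle=m/2$ in $F=2$ and $-m/2$ in $F=1$. Up to an overall sign, an atom rotates the polarization by $\theta_1w$, where $w=m/2$ in $F=2$ and $w=\beta m/2$ in $F=1$. The populations follow the Markov chain of Table I.

**Table I.** Rotation weights and flip rates. States with $m<0$ are mirror images.

| $(F,m)$ | $w$ | rate to $m+1$ | rate to $m-1$ |
|---|---|---|---|
| $(2,2)$ | $1$ | $0$ | $1$ |
| $(2,1)$ | $1/2$ | $1/4$ | $3/4$ |
| $(1,1)$ | $\beta/2$ | $3\beta^2/4$ | $\beta^2/4$ |
| $(2,0)$ | $0$ | $1/2$ | $1/2$ |
| $(1,0)$ | $0$ | $\beta^2/2$ | $\beta^2/2$ |

A flip from $(2,2)$ ends in $(2,1)$ with probability $1/4$ and in $(1,1)$ with probability $3/4$. The coherence of the state (1) decays as $e^{-3t}$, with rate $2$ from $\sigma_x$ and rate $1$ from flips.

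Let a bar denote the time average over $[0,\tau]$, and let $\mathbb E$ denote the average over single-atom histories. The measured angle is $\theta=\theta_1\sum_i\bar w_i$ plus photon noise, so

$$
\mathrm{Var}(\theta)=N\theta_1^2\,\mathbb E[\bar w^2]+\frac1{4\eta N_p}. \tag{3}
$$

Since $\mathbb E[\bar w]=0$, fluctuations of the atom number or probe power add no $N^2$ term.

Put $s=\operatorname{sgn}m$. We estimate the initial magnetization $F_x/(2\sqrt N)=N^{-1/2}\sum_is_i(0)$ by $\theta/(\theta_1\sqrt N)$. The atomic histories are independent and $4N_pN\theta_1^2=d\tau$. The mean-square error in units of the spin shot noise is therefore

$$
\varepsilon=\frac1{\eta d\tau}+\mathbb E\big[(\bar w-s(0))^2\big]. \tag{4}
$$

Without further control, one flip at time $t$ shifts $\bar w$ by $(1-t/\tau)$ times the change in weight. This gives

$$
\mathbb E\big[(\bar w-s(0))^2\big]=\frac\tau3\left[\frac1{16}+\frac34\Big(1-\frac\beta2\Big)^2\right]+O(\tau^2). \tag{5}
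$$

No detuning removes this first-order term, which produces the exponent $1/2$.

We remove it by dividing the probe into $M$ equal pulses. Between them, $\pi$-polarized microwave pulses exchange $(2,m)$ and $(1,m)$ for $m=0,\pm1$. The stretched states have no partner in $F=1$ and are unaffected. An atom with $m=1$ now alternates between the weights $1/2$ and $\beta/2$. Their mean is $1$ when

$$
\beta=3,\qquad \Delta=\tfrac34\,\omega_h=2\pi\times5.13\ \mathrm{GHz}. \tag{6}
$$

At this detuning, the weight averaged over two pulses equals $s$ in every ground state. Two flips are needed to change the signal.

For finite $M$, the difference $w-s$ vanishes unless $|m|=1$, where it equals $\pm1/2$ and reverses at each exchange. Its integral between two state-changing scattering events is at most $\tau/2M$ in magnitude. An atom with $n$ such events thus has $|\bar w-\bar s|\le n/2M$. The first event occurs with probability at most $\tau$, and later ones occur at a rate of at most $2\beta^2=18$. Comparison with a Poisson process gives

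$$
\mathbb E\big[(\bar w-\bar s)^2\big]\le\frac{\tau\,(1+54\tau+324\tau^2)}{4M^2}. \tag{7}
$$

As $M\to\infty$, we may therefore replace $\bar w$ by $\bar s$. By the Trotter formula, $m$ then follows Table I with the rates averaged over $F$. The rate from $|m|=1$ to $0$ is $3/2$, and the total rate out of $m=0$ is $5$.

Let $T$ be the first time at which $m=0$. An atom has left the stretched state by time $t$ with probability at most $t$, so the probability density of $T$ is at most $3t/2$. If $T>\tau$, then $s$ is constant and there is no error. If $T=\mu\tau$ with $\mu\le1$, then

$$
\bar s=\mu s(0)+B,\qquad B=\frac1\tau\int_T^\tau s\,dt,\qquad |B|\le1-\mu .
$$

The history after $T$ is symmetric under $m\to-m$, so $B$ and $s(\tau)$ have zero conditional mean. Both vanish unless the atom leaves $m=0$, which has probability at most $5\tau(1-\mu)$. Consequently,

$$
\mathbb E\big[(\bar s-s(0))^2\big]\le\frac{3\tau^2}2\int_0^1\!\mu(1-\mu)^2\big[1+5\tau(1-\mu)\big]d\mu=\frac{\tau^2+3\tau^3}8, \tag{8}
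$$

$$
\mathbb E\big[(\bar s-s(\tau))^2\big]\le\frac{3\tau^2}2\int_0^1\!\mu\big[\mu^2+5\tau(1-\mu)(2-\mu)^2\big]d\mu=\frac{3\tau^2+23\tau^3}8. \tag{9}
$$

Inserting Eq. (8) into Eq. (4) and choosing $\tau=(4/\eta d)^{1/3}$ gives our main result,

$$
\boxed{\;\varepsilon\le\frac38\left(\frac4{\eta d}\right)^{2/3}+\frac3{2\eta d}\;} \tag{10}
$$

whose leading term is $0.945\,(\eta d)^{-2/3}$.

The exponent does not require infinitely many pulses. For any $M$, the derivation of Eqs. (8) and (9) holds with the largest rates, $9/4$ and $9$, in place of $3/2$ and $5$. Both errors remain $O(\tau^2)$. By Eq. (7) and the triangle inequality, $M\sim\tau^{-1/2}\sim(\eta d)^{1/6}$ pulses suffice.

The measurement also prepares a metrologically useful state. Consider $Z=N^{-1/2}\sum_is_i(\tau)$, which can be read out by counting all atoms according to the sign of $m$. A small rotation by $\phi$ within the two stretched states shifts its mean by $\sqrt N e^{-3\tau}\phi$. The phase variance relative to the limit $1/N$ for uncorrelated atoms [22] is then $\xi^2=e^{6\tau}\mathrm{Var}(Z\,|\,\theta)$. A conditional variance cannot exceed the error of a particular estimator, so Eq. (9) gives

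$$
\xi^2\le e^{6\tau}\left(\frac1{\eta d\tau}+\frac{3\tau^2+23\tau^3}8\right). \tag{11}
$$

At $\tau=(4/3\eta d)^{1/3}$, the right-hand side is asymptotically $1.36\,(\eta d)^{-2/3}$.

For scale, a Thomas–Fermi estimate from the parameters of Ref. [1] gives a peak optical depth of about 600. At $\eta d=300$, Eqs. (4) and (8) with $\tau=0.2$ give $\varepsilon\le0.025$, which is 16 dB below the spin shot noise. Equation (11) with $\tau=0.1$ gives $\xi^2\le0.073$, or 11 dB of squeezing. If $F=1$ atoms are invisible ($\beta\to0$) and no exchanges are made, Eqs. (4) and (5) give $\varepsilon\approx0.06$ at leading order. At this depth much of the gain comes from the detuning. The exchanges matter most for $\eta d\gtrsim10^3$, where even the smallest term in Eq. (5), $\tau/48$, exceeds $\tau^2/8$.

We next show that a more elaborate probe cannot improve the readout exponent. Starting from the state (1), allow any number of linearly polarized colors, no two in Raman resonance, with arbitrary time-dependent powers and separate detectors. Allow the microwave exchanges at arbitrary prescribed times, applied equally to $m$ and $-m$. Allow any estimator linear in the records. Such estimators are optimal in the Gaussian limit $N\to\infty$.

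The record of color $j$ can be normalized as $N^{-1/2}\sum_iw_{j,i}(t)$ plus white noise of strength $1/\eta d$. Here $w_j=a_j(t)m/2$ in $F=2$ and $w_j=b_j(t)m/2$ in $F=1$. The Faraday rotation and the flips arise from the same vector amplitude, so the flip rates in the two levels are $\sum_ja_j^2$ and $\sum_jb_j^2$. In every state, $\sum_jw_j^2$ is therefore at most the current flip rate. Filters $h_j(t)$ give the error

$$
\varepsilon=\frac H{\eta d}+\mathbb E\big[(s(0)-\Phi)^2\big],\qquad
H=\sum_j\int h_j^2\,dt,\quad \Phi=\sum_j\int h_jw_j\,dt .
$$

Continue the probing indefinitely with $h_j=0$, which leaves $\varepsilon$ unchanged. Let $U$ be the flip rate of one atom integrated up to its second flip. Flips form a unit-rate Poisson process in this clock, so $U$ has density $Ue^{-U}$. By the Cauchy–Schwarz inequality, the part of $\Phi$ accumulated before the second flip is at most $\sqrt{HU}$ in magnitude.

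Whatever the earlier history, the second flip leads to $m=0$ with probability at least $1/4$ (Table I). The remaining part of $\Phi$ then has zero conditional mean by symmetry. Hence

$$
\varepsilon\ge\frac H{\eta d}+\frac14\int_0^{1/H}\!Ue^{-U}\big(1-\sqrt{HU}\big)^2dU\ge\frac H{\eta d}+\frac{e^{-1/H}}{120H^2}.
$$

The integral is positive and decreases with $H$, so $\varepsilon\to0$ requires $H\to\infty$. Minimizing over $H$ gives

$$
\varepsilon\ge\left[\frac{3}{480^{1/3}}-o(1)\right](\eta d)^{-2/3}=\big[0.383-o(1)\big](\eta d)^{-2/3}. \tag{12}
$$

Thus Eq. (10) has the optimal exponent in this class, and its coefficient is within a factor of 2.5 of the best possible. Optical repumping and control that changes $m$ lie outside the class.

Several effects outside the model restrict the range of the scaling law. Absorption is negligible only for $d\ll(\Delta/\Gamma)^2\sim10^6$. The excited-state hyperfine coupling $A'\,\mathbf I\cdot\mathbf J'$ allows a direct jump from $m=2$ to $m=0$. To first order its amplitude is $A'/(\sqrt3\Delta)$ on either line, compared with $\sqrt2/3$ for a flip. Its relative rate $\kappa=\tfrac32(A'/\Delta)^2$ is about $10^{-2}$ on D1 and $4\times10^{-4}$ on D2 [20]. It adds $\kappa\tau/3$ to $\varepsilon$, which is below $10^{-3}$ in the example above. The same coupling shifts the matching detuning (6) and modifies the rates in Table I. We have not evaluated the resulting changes to the numerical coefficients.

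Density-dependent effects are a more serious concern. The probe is blue-detuned from $F=2$, where light-assisted collisions can be strong [1,23]. An extra loss rate $p$, in units of the flip rate, adds $p\tau/3$ to $\varepsilon$. Superradiant scattering would violate the assumption of independent emission. Both effects favor a dilute, elongated gas probed along its axis, so the numbers above are not predictions for the existing apparatus of Ref. [1].

The example also requires about $10^7$ photons per $\mu\mathrm m^2$, and each atom scatters about $3\tau$ (D1) or $6\tau$ (D2) photons, whose recoil depletes the condensate. Finally, run-to-run imbalance in preparing the state (1) would add an $N^2$ term to Eq. (3).

To conclude, we have derived a single-color Faraday measurement that is free of collective tensor back-action and insensitive to one Raman flip. It improves the readout error and the squeezing parameter from order $(\eta d)^{-1/2}$ to $(\eta d)^{-2/3}$ at any detection efficiency. The readout exponent is optimal over all probe spectra, timings and linear filters for this preparation and control. The same cancellation applies to any alkali atom with upper hyperfine spin $F\ge2$ at $\beta=(F+1)/(F-1)$. It offers a route from observing the spin shot noise of a condensate to resolving it in a single run.

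---

[1] K. Shibata, N. Sekiguchi, J. Takai, and T. Hirano, arXiv:2501.15546 (2025).

[2] K. Hammerer, K. Mølmer, E. S. Polzik, and J. I. Cirac, Phys. Rev. A **70**, 044304 (2004).

[3] B. Q. Baragiola *et al.*, Phys. Rev. A **89**, 033850 (2014).

[4] L. M. Norris, C. M. Trail, P. S. Jessen, and I. H. Deutsch, Phys. Rev. Lett. **109**, 173603 (2012).

[5] Z. Hu, Y. Zhang, J. Duan, M. Wang, and Y. Xiao, arXiv:2602.14036 (2026).

[6] C. M. Trail, P. S. Jessen, and I. H. Deutsch, Phys. Rev. Lett. **105**, 193602 (2010).

[7] I. D. Leroux, M. H. Schleier-Smith, H. Zhang, and V. Vuletić, Phys. Rev. A **85**, 013803 (2012).

[8] M. Wang *et al.*, Phys. Rev. A **96**, 013823 (2017).

[9] D. V. Vasilyev, C. A. Muschik, and K. Hammerer, Phys. Rev. A **87**, 053820 (2013).

[10] M. Saffman, D. Oblak, J. Appel, and E. S. Polzik, Phys. Rev. A **79**, 023831 (2009).

[11] Z. Chen, J. G. Bohnet, J. M. Weiner, K. C. Cox, and J. K. Thompson, Phys. Rev. A **89**, 043837 (2014).

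[12] S. Omanakuttan, V. Buchemmavari, J. A. Gross, I. H. Deutsch, and M. Marvian, PRX Quantum **5**, 020355 (2024).

[13] O. Vy, X. Wang, and K. Jacobs, New J. Phys. **15**, 053002 (2013).

[14] M. H. Schleier-Smith, I. D. Leroux, and V. Vuletić, Phys. Rev. Lett. **104**, 073604 (2010).

[15] G. A. Smith, S. Chaudhury, A. Silberfarb, I. H. Deutsch, and P. S. Jessen, Phys. Rev. Lett. **93**, 163602 (2004).

[16] M. Koschorreck, M. Napolitano, B. Dubost, and M. W. Mitchell, Phys. Rev. Lett. **105**, 093602 (2010).

[17] D. Hemmer *et al.*, Phys. Rev. A **104**, 023710 (2021).

[18] J. Takai, K. Shibata, N. Sekiguchi, and T. Hirano, Phys. Rev. A **107**, 053308 (2023).

[19] K. Hammerer, A. S. Sørensen, and E. S. Polzik, Rev. Mod. Phys. **82**, 1041 (2010).

[20] D. A. Steck, *Rubidium 87 D Line Data*, steck.us/alkalidata.

[21] I. H. Deutsch and P. S. Jessen, Opt. Commun. **283**, 681 (2010).

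[22] D. J. Wineland, J. J. Bollinger, W. M. Itano, and D. J. Heinzen, Phys. Rev. A **50**, 67 (1994).

[23] K. Burnett, P. S. Julienne, and K.-A. Suominen, Phys. Rev. Lett. **77**, 1416 (1996).
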